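\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathpazo}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\gr}{gr}

\title[Hilbert functions of quadratic complete intersections]
{A short proof of the classification of Hilbert functions of quadratic local complete intersections of codimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert function, complete intersection, Artinian Gorenstein algebra}
\subjclass[2020]{Primary: 13D40, 13H10; Secondary: 13A30}

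\begin{document}

\begin{abstract}
Jelisiejew, Masuti and Rossi determined the Hilbert functions $(1,3,3,\ldots)$ of Artinian local Gorenstein algebras, and showed that each of them is attained by a complete intersection. We give a short elementary proof of their theorem. The restrictions on the Hilbert function come from letting one generator of the maximal ideal act on the annihilator of another. All admissible functions are then realized, over any field, by a single explicit formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and let $(A,\m)$ be an Artinian local $K$-algebra with residue field $K$. The \emph{Hilbert function} of $A$ is $\HF_A(i)=\dim_K\m^i/\m^{i+1}$, and the sequences arising in this way are the \emph{O-sequences}. An O-sequence is a \emph{complete intersection sequence}, or a \emph{Gorenstein sequence}, if it is attained by an algebra with the corresponding property.

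For graded algebras, the degrees of the equations determine the Hilbert function of a complete intersection, and Stanley \cite{Sta78} described the Gorenstein case in codimension three. Local algebras are harder, since neither property passes to the associated graded ring. In codimension two the answer goes back to Macaulay \cite{Mac04}: consecutive values differ by at most one. Later treatments include \cite{Bri77,Iar77,Ber09,RS10}. In codimension three, Jelisiejew, Masuti and Rossi \cite{JMR} settled the case of three equations with linearly independent quadratic parts. The purpose of this note is to simplify the proof of their result.

A \emph{$(1,3,3)$ sequence} is an O-sequence $h=(1,3,3,h_3,\ldots,h_s=1)$, with $h_i=0$ for $i>s$. We call $h_i-h_{i+1}$ the \emph{fall} at $i$, and the first position with a positive fall is the \emph{peak position}. Throughout the paper $t$ denotes the peak position, and
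\[
d=\max_i h_i,\qquad \Delta(h)=\max\{|h_i-h_{i-1}| : 3\le i\le s\}.
\]

\begin{maintheorem}[{\cite[Theorem 1]{JMR}}]\label{thm:main}
For a $(1,3,3)$ sequence $h$ the following are equivalent:
\begin{enumerate}
\item[(i)] $h$ is a complete intersection sequence;
\item[(ii)] $h$ is a Gorenstein sequence;
\item[(iii)] one of the following holds:
\begin{enumerate}
\item[(I)] $h_3\le 3$;
\item[(II)] $h_3=4$ and $\Delta(h)=1$;
\item[(III)] $h_3=4$, $\Delta(h)=2$, and the only fall by two is at the peak position, so that
\[
h=(1,3,3,4,\ldots,d,\ldots,d,\,d-2,\,h_{t+2},\ldots,h_s)
\]
with $h_i\in\{h_{i-1},h_{i-1}-1\}$ for $i\ge t+2$;
\end{enumerate}
\item[(iv)] the fall at $t$ is at most two, and every later fall is at most one.
\end{enumerate}
\end{maintheorem}

Condition (iv) merely restates (iii) without cases. We prove $(ii)\Rightarrow(iv)$ in Section~\ref{sec:nec}. The implication $(iv)\Rightarrow(i)$ is proved in Section~\ref{sec:con}, in the following explicit form.

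\begin{maintheorem}\label{thm:formula}
Let $h$ be a $(1,3,3)$ sequence satisfying \textup{(iv)}. Put $n_j=\max\{i: h_i>j\}$ for $0\le j\le d-1$, and
\[
a_j=n_{j-1}-n_j+1\quad(1\le j\le d-2),\qquad a_{d-1}=n_{d-2}-t+2 .
\]
Define polynomials in $x,y$ by
\[
f_0=1,\qquad f_1=y,\qquad f_{j+1}=yf_j-x^{a_j}f_{j-1}\quad(1\le j\le d-1),
\]
and set $q=(y^d-f_d)/x^2$ and $g=x^{t-d+1}f_{d-1}$. Then
\[
K[\![x,y,z]\!]\big/\bigl(xz-y^{d-1},\ \ yz-xq,\ \ z^2-y^{d-2}q-g\bigr)
\]
is an Artinian complete intersection with Hilbert function $h$.
\end{maintheorem}

In \cite{JMR}, necessity is reduced to theorems of Macaulay and Bertella in codimension two, by means of inverse systems and standard bases. Sufficiency has one construction for type (I) and another for types (II) and (III). The latter uses Macaulay's existence theorem, Iarrobino's symmetric decomposition and the resolution of a canonical module. None of these tools is needed here. We bound and locate the falls by linear algebra inside $A$, and we compute the Hilbert function in Theorem~\ref{thm:formula} from a basis. The second theorem of \cite{JMR}, on symmetric decompositions, is not treated.

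Several ideas are borrowed. The common factor of the three quadrics, the passage to the subalgebra generated by $x,y$, and the use of ideals of the shapes $(f,xg,yg)$ and $(xz-U,yz-V,z^2-W)$ all come from \cite{JMR}. In particular, Lemma~\ref{lem:adjoin} is a direct version of a construction in \cite[Section 4.2]{JMR}. An analogue of the element $\sigma$ in Proposition~\ref{prop:nec} is used in \cite[Section 5]{JMR} to study symmetric decompositions. Bounding numbers of generators by the length of $A/xA$ is a classical device, see \cite{Wat87}. Finally, the $f_j$ are principal minors of a tridiagonal matrix, and Lemma~\ref{lem:plane} is a variant of the known construction of ideals in two variables by perturbing a Hilbert--Burch matrix \cite{Ber09,RS10}.

\section{Preliminaries}

All dimensions are taken over $K$. We write $R=K[\![x,y,z]\!]$, $S=K[\![x,y]\!]$ and $\n=(x,y)S$.

\subsection{The shape of a $(1,3,3)$ sequence}
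We need two cases of Macaulay's bound \cite[Theorem 4.2.10]{BH98} for an O-sequence $h$ and $i\ge1$: if $h_i\le i+1$ then $h_{i+1}\le i+2$, and if $h_i\le i$ then $h_{i+1}\le h_i$. For a $(1,3,3)$ sequence they give $d\ge3$, $t\ge d-1$, and
\begin{equation}\label{eq:shape}
h_i=i+1\quad(2\le i\le d-1),\qquad d=h_{d-1}=\cdots=h_t>h_{t+1}\ge h_{t+2}\ge\cdots .
\end{equation}

This shows that (iii) and (iv) are equivalent. Indeed, if $h_3\le3$ then $d=3$, and (iv) holds automatically because the last nonzero value of $h$ is $1$. Otherwise $h_3=4$, and (iv) says (II) or (III) according as the fall at $t$ is one or two.

\subsection{Gorenstein algebras}
Complete intersections are Gorenstein. If $A$ is Artinian Gorenstein, then its socle $(0:\m)$ has dimension one and
\begin{equation}\label{eq:dual}
\dim\,(0:\mathfrak a)=\dim A/\mathfrak a\qquad\text{for every ideal }\mathfrak a\subseteq A;
\end{equation}
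see \cite[Sections 3.1 and 3.2]{BH98}. Extending the field $K$ changes neither the Hilbert function nor the dimension of the socle.

\section{Necessary conditions for Gorenstein sequences}\label{sec:nec}

We first choose convenient generators of the maximal ideal.

\begin{lemma}\label{lem:coord}
Let $K$ be infinite, and let the Hilbert function of $A$ be a $(1,3,3)$ sequence with $h_3=4$. Then there are generators $x,y,z$ of $\m$ such that
\begin{enumerate}
\item[(a)] $\m^{i+1}=x\m^i$ for all $i\ge d-1$;
\item[(b)] $xz=uy^e$ for a unit $u$ and an integer $e\ge2$;
\item[(c)] $\dim A/(x,y)=2$ and $\dim A/(x)\le e+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\gr_\m(A)$ as a quotient of a polynomial ring $P$ in three variables. The quadratic relations form a three-dimensional space $V$. Suppose that the elements of $V$ have no common factor. A nonzero quadric has at most two prime factors, and $V$ is not a union of two proper subspaces, so $V$ has a basis $q_1,q_2,q_3$ with $q_1,q_2$ coprime. The ring $P/(q_1,q_2)$ has depth one, and its part of degree three has dimension $4$. Some linear multiple of $q_3$ is therefore nonzero in it, which gives $h_3\le3$, a contradiction. Hence $V=\ell P_1$ for a linear form $\ell$.

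Choose generators $x,y,z$ of $\m$ such that $z$ lifts $\ell$. For each $i\ge2$ the monomials of degree $i$ in $x,y$ then span $\m^i/\m^{i+1}$. In degree $d$ they satisfy a linear relation, since $h_d\le d$. After a linear change of $x,y$ this relation involves $y^d$. Thus $\m^d=x\m^{d-1}+\m^{d+1}$, and Nakayama's lemma gives (a).

As a vector space, $\m^2$ is spanned by the monomials in $x,y$ of degree at least two. So $xz=x\varphi(x,y)+y^2\psi(y)$ for polynomials $\varphi,\psi$ with $\varphi(0,0)=0$. Replacing $z$ by $z-\varphi(x,y)$ gives (b); if $\psi=0$, take $u=1$ and $e=s+1$. Finally, $\m^2\subseteq(x,y)$ gives $\dim A/(x,y)=2$, and $y^e\in(x)$ shows that $z,1,y,\ldots,y^{e-1}$ span $A/(x)$.
\end{proof}

\begin{proposition}\label{prop:nec}
Every $(1,3,3)$ Gorenstein sequence satisfies \textup{(iv)}.
\end{proposition}

\begin{proof}
Let $A$ be Gorenstein with Hilbert function $h$. We may assume that $h_3=4$ and that $K$ is infinite. Take $x,y,z$ as in Lemma~\ref{lem:coord}, and put
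\[
M_i=\m^i\cap(0:x),\qquad N=(0:(x,y)).
\]
By \eqref{eq:dual} and (c) we have $\dim N=2$. For $i\ge d-1$, multiplication by $x$ maps $\m^i$ onto $\m^{i+1}$ with kernel $M_i$, so $\dim M_i=h_i$. In particular
\begin{equation}\label{eq:de}
d=\dim M_{d-1}\le\dim\,(0:x)=\dim A/(x)\le e+1 .
\end{equation}
Multiplication by $y$ is a nilpotent endomorphism of $M_i$. Its kernel is $\m^i\cap N$ and its image lies in $M_{i+1}$. Hence, for $i\ge d-1$,
\[
h_i-h_{i+1}=\dim M_i/M_{i+1}\le\dim M_i/yM_i=\dim(\m^i\cap N)\le2 .
\]

It remains to exclude equality when $i>t$. In that case $i\ge d$, so equality would give $N\subseteq\m^i=x\m^{i-1}$. The socle has dimension one, so some $\sigma\in N$ has $z\sigma\ne0$. Write $\sigma=x\tau$ with $\tau\in\m^{i-1}$. Then $y\tau\in M_i$, because $xy\tau=y\sigma=0$, and by (b)
\[
uy^{e-1}\cdot y\tau=xz\tau=z\sigma\ne0 .
\]
So the action of $y$ on $M_i$ has a Jordan block of size at least $e$. It also has a second block, because its kernel $N$ has dimension two. By \eqref{eq:de} we get $h_i=\dim M_i\ge e+1\ge d$, which is false for $i>t$.
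\end{proof}

\section{Construction of complete intersections}\label{sec:con}

We realize $h$ in two variables, except for the value $h_1$, and then adjoin $z$.

\subsection{The algebra in two variables}
Keep the hypotheses and notation of Theorem~\ref{thm:formula}. By \eqref{eq:shape} we have $n_0\ge\cdots\ge n_{d-1}=t\ge d-1$. If $n_{j-1}=n_j=i$, then $h_i\ge j+1$ and $h_{i+1}\le j-1$; by (iv) this forces $i=t$ and $j=d-1$. Therefore
\[
a_j\ge2\qquad\text{for all }1\le j\le d-1 .
\]
By induction, $f_j$ is monic of degree $j$ in $y$, lies in $\n^j$, and is congruent to $y^j$ modulo $x^2$. Consequently $q$ is a polynomial, $q\in\n^{d-2}\subseteq\n$, and $g\in\n^t\subseteq\n^2$.

\begin{lemma}\label{lem:plane}
The algebra $B=S/(f_d,xg,yg)$ has $\HF_B(1)=2$ and $\HF_B(i)=h_i$ for $i\ne1$.
\end{lemma}

\begin{proof}
By Weierstrass division, $C=S/(f_d)$ is a free $K[\![x]\!]$-module with basis $f_0,\ldots,f_{d-1}$. In $C$ we have $f_d=0$ and
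\begin{equation}\label{eq:rec}
yf_0=f_1,\qquad yf_j=f_{j+1}+x^{a_j}f_{j-1}\quad(1\le j\le d-1).
\end{equation}
Give $x^kf_j$ the weight $k+j$, so that $x^kf_j\in\n^{k+j}C$. Since $a_j\ge2$, multiplication by $x$ or by $y$ raises weights by at least one. Hence $\n^iC$ is exactly the $K[\![x]\!]$-span of the elements $x^kf_j$ of weight at least $i$.

Put $g_j=x^{n_j-j+1}f_j$ for $0\le j\le d-1$, and $g_{-1}=0$. By \eqref{eq:rec} and the choice of the $a_j$, the following hold in $C$:
\[
xg=g_{d-1},\qquad yg=g_{d-2},\qquad
yg_j=x^{n_j-n_{j+1}+1}g_{j+1}+g_{j-1}\quad(0\le j\le d-2).
\]
By descending induction, every $g_j$ lies in the ideal $(xg,yg)C$. Conversely, these equations and $yg_{d-1}=xg_{d-2}$ show that the $K[\![x]\!]$-span of the $g_j$ is an ideal containing $xg$ and $yg$. So this span equals $(xg,yg)C$.

It follows that the elements $x^kf_j$ with $0\le j\le d-1$ and $k+j\le n_j$ form a $K$-basis of $B$, and that those of weight at least $i$ span $\n^iB$. Thus
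\[
\HF_B(i)=\#\{\,j : 0\le j\le d-1,\ j\le i\le n_j\,\}.
\]
For $i\le d-1$ this number is $i+1$. For $i\ge d-1$ the condition $i\le n_j$ means $h_i>j$, so the number is $h_i$. The lemma now follows from \eqref{eq:shape}.
\end{proof}

\subsection{Adjoining the third variable}

\begin{lemma}\label{lem:adjoin}
Let $p,q\in\n$ and $g\in\n^2$ be arbitrary, and put
\[
B=S/(y^2p-x^2q,\ xg,\ yg),\qquad A=R/(xz-yp,\ yz-xq,\ z^2-pq-g).
\]
Then $\HF_A(1)=\HF_B(1)+1$ and $\HF_A(i)=\HF_B(i)$ for $i\ne1$.
\end{lemma}

\begin{proof}
The ring $D=R/(z^2-pq-g)$ is a free $S$-module with basis $1,z$. Put $\alpha=xz-yp$ and $\beta=yz-xq$, so that $A=D/(\alpha,\beta)$. In $D$ we have
\[
z\alpha+p\beta=xg,\qquad z\beta+q\alpha=yg,\qquad x\beta-y\alpha=y^2p-x^2q .
\]
By the first two identities, the ideal $(\alpha,\beta)D$ is generated as an $S$-module by $\alpha,\beta,xg,yg$. For $b,c\in S$, the coefficient of $z$ in $b\alpha+c\beta$ is $bx+cy$. These coefficients fill out $\n$, and $bx+cy=0$ exactly when $(b,c)$ is a multiple of $(-y,x)$. By the third identity, $(\alpha,\beta)D\cap S=(y^2p-x^2q,xg,yg)$. So $B$ is a subring of $A$, and $A=B\oplus Kz$.

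Let $\bb$ be the maximal ideal of $B$, so that $\m=\bb\oplus Kz$. The equations of $A$ put $xz$, $yz$ and $z^2$ in $\bb^2$. Hence $\m^2=\bb^2$ and $z\bb^i\subseteq\bb^{i+1}$ for $i\ge1$. By induction $\m^i=\bb^i$ for all $i\ge2$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Apply Lemma~\ref{lem:adjoin} with $p=y^{d-2}$. Then $y^2p-x^2q=f_d$, so $B$ is the algebra of Lemma~\ref{lem:plane}, and $A$ has Hilbert function $h$. In particular $A$ is Artinian. Being a quotient of $R$ by three elements, it is a complete intersection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications $(i)\Rightarrow(ii)$ and $(iii)\Leftrightarrow(iv)$ were noted in Section~2. Proposition~\ref{prop:nec} gives $(ii)\Rightarrow(iv)$, and Theorem~\ref{thm:formula} gives $(iv)\Rightarrow(i)$.
\end{proof}

We end by writing out the equations for two sequences.

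\begin{example}
For $h=(1,3,3,1)$, of type (I), we have $d=3$, $t=2$ and $a_1=a_2=2$. Then $g=f_2=y^2-x^2$ and $f_3=y^3-2x^2y$, and the ideal is
\[
(xz-y^2,\ \ yz-2xy,\ \ z^2-3y^2+x^2).
\]
For $h=(1,3,3,4,4,2,1,1)$, of type (III), we have $d=t=4$, $(n_0,n_1,n_2,n_3)=(7,5,4,4)$ and $(a_1,a_2,a_3)=(3,2,2)$. The recursion gives
\[
f_2=y^2-x^3,\qquad f_3=y^3-x^2y-x^3y,\qquad q=2y^2+xy^2-x^3,
\]
and the ideal is $(xz-y^3,\ yz-xq,\ z^2-y^2q-xf_3)$.
\end{example}

\end{document}
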